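\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\ID}{\mathsf{ID}}
\newcommand{\CID}{\mathsf{CID}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\LK}{\mathsf{LK}_{=}}
\newcommand{\lang}{\mathcal L}
\newcommand{\M}{\mathfrak M}
\newcommand{\seq}{\Rightarrow}
\newcommand{\dn}{{\downarrow}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\st}[1]{\lVert #1\rVert}
\newcommand{\infer}[3]{{\scriptstyle #1}\,\dfrac{#2}{#3}}

\title{Cyclic proofs for arithmetical inductive definitions:\\
a short proof of equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

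\begin{document}
\maketitle

\begin{abstract}
Das and Melgaard showed that the theory $\ID_{<\omega}$ of finitely iterated
inductive definitions has the same arithmetical theorems as its cyclic
counterpart. We give a short and elementary proof of this result. It applies to
all formulas, arithmetical or not, and it preserves the nesting depth of
inductive definitions.

We show directly that cyclic proofs are sound in every model of
$\ID_{<\omega}$. The approximants of an inductive predicate are definable in
such a model, and finitely many applications of their least element principle
suffice to refute a countermodel. The argument needs no second-order
arithmetic, conservativity theorem, truth predicate, automata, reset proofs or
Ramsey theory. The only result we quote is the completeness theorem for
first-order logic.
\end{abstract}

\section{Introduction}

A \emph{cyclic proof} is a finite graph of inference steps in which a condition
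on infinite paths takes the place of an induction rule. Such proofs arose in the
modal $\mu$-calculus \cite{NW96} and were developed for first-order inductive
definitions by Brotherston and Simpson \cite{BS11}. Cycles simulate induction
easily. The converse can fail \cite{BT19}, but it holds over Peano Arithmetic
($\PA$), by results of Simpson \cite{Sim17} and of Berardi and Tatsuta
\cite{BT17}.

Das and Melgaard \cite{DM23} extended this equivalence to $\ID_{<\omega}$, where
inductive definitions may have transfinite closure ordinals. They formalise the
soundness of a given cyclic proof in $\Pi^1_1\text{-}\mathsf{CA}_0$, using a
satisfaction predicate, the theory of recursive ordinals, and Das's
formalisation of the progress condition \cite{Das20}. They then invoke the
arithmetical conservativity of $\Pi^1_1\text{-}\mathsf{CA}_0$ over
$\ID_{<\omega}$ \cite{BFPS81}. Curzi and Melgaard \cite{CM26} treat a stronger
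theory along similar lines, passing through reset proofs and
$\Pi^1_2\text{-}\mathsf{CA}_0$. A second line of work, going back to Sprenger
and Dam \cite{SD03}, unfolds a cyclic proof until induction hypotheses can be
read off from it. This was carried out for arithmetic by Leigh and Wehr
\cite{LW25}, and for abstract cyclic systems by Grotenhuis and Otten
\cite{GO26}. It yields explicit translations, but it needs a substantial
combinatorial normalisation, and it presupposes a well-founded order on the
objects being traced.

In this work we prove the following theorem by a direct semantic argument.
Here $\CID_{<\omega}$ is the cyclic system of \cite{DM23}, and the subscript $d$
restricts a system to inductive definitions nested at most $d$ deep.

\begin{theorem}[Equivalence]\label{thm:main}
$\CID_{<\omega}$ and $\ID_{<\omega}$ prove the same formulas. So do $\CID_d$ and
$\ID_d$, for each $d\geq1$.
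\end{theorem}

The main result of \cite{DM23} is the first assertion, with the passage from
cycles to induction restricted to arithmetical formulas.

The usual soundness argument follows a false sequent along an infinite branch
and finds an infinite descent among approximants. In a nonstandard model such a
descent is no contradiction, because it need not be definable. Our remedy is to
use well-foundedness \emph{before} constructing the branch. By one minimisation
for each formula of the proof, we shrink the set of countermodels until no
formula can descend within it. We can still build an infinite branch from the
countermodels that remain, and a \emph{single} descent now gives a contradiction.
Thus neither the branch nor the progress condition is ever expressed inside the
model.

Several ingredients are borrowed. Section~\ref{sec:approx} proves a version of
Moschovakis's Stage Comparison Theorem \cite{Mos74} from the axioms of
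$\ID_{<\omega}$; see Sato \cite{Sat15} for related work in axiomatic fixed point
theories. Proposition~\ref{prop:easy} and the choice of premiss in
Lemma~\ref{lem:step} are standard, and have counterparts in \cite{DM23}.
Summarising a path by its effect on traces is the idea behind size-change
termination \cite{LJB01}. Lemma~\ref{lem:thin} adapts the familiar proof of
Dickson's lemma by successive minimisation. It does the job for which
\cite{BT17}, the closest precedent in strategy, formalises Ramsey's theorem and
the termination theorem of Podelski and Rybalchenko \cite{PR04}. Our contribution
is the way these ingredients are combined in Section~\ref{sec:sound}.

Sections~\ref{sec:syntax} and~\ref{sec:cyclic} recall the two systems and
simulate induction by cycles. Sections~\ref{sec:approx} and~\ref{sec:sound}
contain the whole proof of the converse.

\section{Arithmetical inductive definitions and their models}\label{sec:syntax}

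We use the definitions of \cite{DM23}. Formulas are in De Morgan normal form, so
that $\lnot$ is primitive only on atoms. A formula is \emph{positive} in a unary
predicate symbol $X$ if it has no subformula $\lnot X(t)$.

\begin{definition}[Language and theory]
The language $\lang_{<\omega}$ is obtained from $\{0,\mathsf s,+,\times,<\}$ by
repeatedly adding a unary \emph{inductive predicate} $I_\phi$ for each formula
$\phi(X,x)$ that is positive in a fresh symbol $X$, otherwise uses only symbols
already introduced, and has at most $x$ free. The theory $\ID_{<\omega}$ consists
of Robinson Arithmetic $\mathsf Q$, numerical induction for all
$\lang_{<\omega}$-formulas, and the universal closures of
\begin{align*}
&\forall x\,(\phi(I_\phi,x)\to I_\phi(x)), \tag{Pre-fixed}\\
&\forall x\,(\phi(\psi,x)\to\psi(x))\to\forall x\,(I_\phi(x)\to\psi(x)),
\tag{Least}
\end{align*}
for all $I_\phi$ and all $\lang_{<\omega}$-formulas $\psi$.
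\end{definition}

The \emph{depth} of $I_\phi$ is one more than the greatest depth of an inductive
predicate in $\phi$, and is $1$ if there is none. We write $N$ for the predicate
of depth $1$ given by $x=0\lor\exists y\,(X(y)\land x=\mathsf sy)$. Numerical
induction shows that $\ID_{<\omega}\vdash\forall x\,N(x)$.

Let $\M$ be any model of $\ID_{<\omega}$, with domain $M$. Throughout,
\emph{definable} means first-order definable in $\M$ with parameters. We use the
same name for a predicate and its interpretation. The \emph{operator} of
$I=I_\phi$ is
\[
F(A):=\{m\in M:\M\vDash\phi(A,m)\}\qquad(A\subseteq M).
\]
It is monotone, by positivity, and it preserves definability. The axioms say
that $F(I)\subseteq I$, and that $I\subseteq A$ for every definable $A$ with
$F(A)\subseteq A$. Taking $A=F(I)$ gives $F(I)=I$.

\section{Cyclic proofs}\label{sec:cyclic}

\subsection{Preproofs and traces}

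A \emph{sequent} $\Gamma\seq\Delta$ is a pair of finite sets of formulas.
Figure~\ref{fig:rules} shows the calculus $\LK$, which is sound and complete for
first-order logic with equality. The cyclic system adds an initial sequent
${}\seq\psi$ for each axiom $\psi$ of $\mathsf Q$, and the rules
\[
\infer{N}{}{\Gamma\seq\Delta,N(t)}\qquad
\infer{I_\phi\text{-}l}{\Gamma,\phi(I_\phi,t)\seq\Delta}
                       {\Gamma,I_\phi(t)\seq\Delta}\qquad
\infer{I_\phi\text{-}r}{\Gamma\seq\Delta,\phi(I_\phi,t)}
                       {\Gamma\seq\Delta,I_\phi(t)}
\]

\begin{figure}[t]
\small
\begin{gather*}
\infer{\mathsf{id}}{}{\Gamma,\psi\seq\Delta,\psi}\quad
\infer{\mathsf w}{\Gamma\seq\Delta}{\Gamma,\Gamma'\seq\Delta,\Delta'}\quad
\infer{\theta}{\Gamma\seq\Delta}{\theta(\Gamma)\seq\theta(\Delta)}\quad
\infer{\mathsf{cut}}{\Gamma\seq\Delta,\psi\quad\Gamma,\psi\seq\Delta}
                    {\Gamma\seq\Delta}\\[1ex]
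\infer{\lnot\text{-}l}{\Gamma\seq\Delta,P}{\Gamma,\lnot P\seq\Delta}\quad
\infer{\lor\text{-}l}{\Gamma,\psi\seq\Delta\quad\Gamma,\chi\seq\Delta}
                     {\Gamma,\psi\lor\chi\seq\Delta}\quad
\infer{\land\text{-}l}{\Gamma,\psi,\chi\seq\Delta}
                      {\Gamma,\psi\land\chi\seq\Delta}\\[1ex]
\infer{\lnot\text{-}r}{\Gamma,P\seq\Delta}{\Gamma\seq\Delta,\lnot P}\quad
\infer{\lor\text{-}r}{\Gamma\seq\Delta,\psi,\chi}
                     {\Gamma\seq\Delta,\psi\lor\chi}\quad
\infer{\land\text{-}r}{\Gamma\seq\Delta,\psi\quad\Gamma\seq\Delta,\chi}
                      {\Gamma\seq\Delta,\psi\land\chi}\\[1ex]
\infer{\exists\text{-}l}{\Gamma,\psi(y)\seq\Delta}
                        {\Gamma,\exists x\,\psi(x)\seq\Delta}\quad
\infer{\forall\text{-}l}{\Gamma,\psi(t)\seq\Delta}
                        {\Gamma,\forall x\,\psi(x)\seq\Delta}\quad
\infer{{=}\text{-}l}{\Gamma(s,t)\seq\Delta(s,t)}
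                    {\Gamma(t,s),s=t\seq\Delta(t,s)}\\[1ex]
\infer{\exists\text{-}r}{\Gamma\seq\Delta,\psi(t)}
                        {\Gamma\seq\Delta,\exists x\,\psi(x)}\quad
\infer{\forall\text{-}r}{\Gamma\seq\Delta,\psi(y)}
                        {\Gamma\seq\Delta,\forall x\,\psi(x)}\quad
\infer{{=}\text{-}r}{}{\Gamma\seq\Delta,t=t}
\end{gather*}
\caption{The calculus $\LK$. Here $P$ is atomic, $\theta$ is a substitution, and
the eigenvariable $y$ is not free in the conclusion.}
\label{fig:rules}
\end{figure}

A \emph{cyclic preproof} is a possibly infinite derivation with finitely many
distinct subderivations. We view it as a finite rooted graph. Each node carries
an inference step and has one edge for each premiss, leading to a node with that
premiss as its conclusion. Every node is reachable from the root, and the
infinite branches are the infinite paths from the root.

\begin{definition}[Traces and cyclic proofs]\label{def:trace}
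Consider an edge, a formula $\psi$ on the left of its conclusion, and a formula
$\psi'$ on the left of its premiss. There is a \emph{link} from $\psi$ to $\psi'$
in each of these cases:
\begin{enumerate}
\item[(a)] the step is not a substitution, and $\psi'=\psi$;
\item[(b)] the step is a substitution $\theta$, and $\theta(\psi')=\psi$;
\item[(c)] the step is ${=}\text{-}l$ on $s=t$, with $\psi=\chi(t,s)$ and
$\psi'=\chi(s,t)$ for some $\chi$;
\item[(d)] the step is the left rule for $\lor,\land,\exists,\forall$ or some
$I_\phi$, with $\psi$ principal and $\psi'$ auxiliary.
\end{enumerate}
A \emph{trace} along a path is a sequence of consecutive links, one for each
edge. It is \emph{progressing} if infinitely many of its links are of
kind~(d).\footnote{This is the meaning of being principal infinitely often in
\cite{DM23}. A trace that follows a copy of the principal formula retained in the
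context makes no progress at that step.} A cyclic preproof is a \emph{cyclic
proof} if every infinite branch has a progressing trace along some tail. We
write $\CID_{<\omega}\vdash\psi$ if ${}\seq\psi$ has a cyclic proof.
\end{definition}

Call a link of kind (d) at an $I_\phi\text{-}l$ step an \emph{unfolding}. The
other links of kind (d) reduce the number of connectives and quantifiers, and
links of kinds (a)--(c) preserve it. Hence \emph{a progressing trace contains
infinitely many unfoldings}.

\subsection{From induction to cycles}

\begin{proposition}[Simulation]\label{prop:easy}
If $\ID_{<\omega}\vdash\psi$ then $\CID_{<\omega}\vdash\psi$.
\end{proposition}

\begin{proof}
A finite $\LK$ derivation with cyclic proofs attached at its leaves is a cyclic
proof, so it suffices to prove the axioms. Those of $\mathsf Q$ are initial,
(Pre-fixed) follows from $I_\phi\text{-}r$, and numerical induction is a logical
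consequence of $\forall x\,N(x)$ and (Least) for $N$.

For (Least), put $I:=I_\phi$ and $H:=\forall x\,(\phi(\psi,x)\to\psi(x))$. For
each $\chi(X)$ positive in $X$ there is a finite derivation of
$H,\chi(I)\seq\chi(\psi)$ whose open leaves have the form $H,I(t)\seq\psi(t)$,
with a trace from $\chi(I)$ to $I(t)$ along the path to each such leaf. This is
shown by induction on the size of $\chi$. If $X$ does not occur, use
$\mathsf{id}$. If $\chi$ is $X(t)$, leave the sequent open. Otherwise apply the
left and right rules for the main connective or quantifier, with any
eigenvariable rule lowest, then weaken and use the inductive hypothesis.

Now derive $H,I(x)\seq\psi(x)$ by $I\text{-}l$ from $H,\phi(I,x)\seq\psi(x)$.
Obtain this by weakening and cut from the logically valid sequent
$H,\phi(\psi,x)\seq\psi(x)$ and the derivation of
$H,\phi(I,x)\seq\phi(\psi,x)$ just constructed. Derive each open leaf from the
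root by the substitution $[t/x]$. Every infinite branch returns to the root
infinitely often, and has a trace that unfolds $I(x)$ on each return. So we have
a cyclic proof of $H,I(x)\seq\psi(x)$, and (Least) follows by logic.
\end{proof}

\section{Approximants in an arbitrary model}\label{sec:approx}

From now on fix a model $\M$ of $\ID_{<\omega}$. In the standard model, each
element $a$ of an inductive predicate $I$ determines an approximant $I^a$: the
set of elements generated strictly before $a$. The properties we need of these
sets can be obtained in $\M$ from one further inductive definition.

\begin{lemma}[Definable approximants]\label{lem:approx}
Let $I=I_\phi$ have operator $F$. There are sets $I^a\subseteq I$, for $a\in I$,
such that the relation $x\in I^a$ is definable and:
\begin{enumerate}
\item[(i)] $I^a\subseteq F(I^a)$ and $a\in F(I^a)\setminus I^a$;
\item[(ii)] every nonempty definable $B\subseteq I$ has an element $b$ with
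$I^b\subseteq I^c$ for all $c\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a binary relation $R$ on $M$, write $Ra:=\{x:x\mathrel Ra\}$ and define $R^*$
by
\[
x\mathrel{R^*}y\iff y\notin F(Rx).
\]
Thus $x\mathrel{R^{**}}y$ holds just if $y\notin F(\{a:x\notin F(Ra)\})$. We
first find a definable relation $\prec$ such that
\begin{equation}\label{eq:gfp}
{\prec}={\prec^{**}},\qquad\text{and}\qquad
R\subseteq R^{**}\implies R\subseteq{\prec}\quad\text{for all definable }R.
\end{equation}
The term $\pair xy:=(x+y)\times(x+y)+x$ is injective in any model of $\PA$. Let
$K$ be the inductive predicate given by the following formula in $X$ and $z$,
which is positive since $X$ lies under two negations:
\[
\exists x\,\exists y\,\Bigl(z=\pair xy\land
\phi\bigl(\{a:\lnot\phi(\{b:\lnot X(\pair ba)\},x)\},\,y\bigr)\Bigr).
\]
Its operator $G$ sends a set $P$ to
$\{\pair xy:\text{not }x\mathrel{R_P^{**}}y\}$, where
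$R_P:=\{(x,y):\pair xy\notin P\}$. Put ${\prec}:=R_K$. Then $G(K)=K$ gives
${\prec}={\prec^{**}}$. If $R\subseteq R^{**}$ is definable, then
$P:=\{\pair xy:\text{not }x\mathrel Ry\}$ satisfies $R_P=R$ and
$G(P)\subseteq P$. Hence $K\subseteq P$, and so $R\subseteq{\prec}$. This proves
\eqref{eq:gfp}.

Write $\dn a:=\{x:x\prec a\}$, and write $x\preceq a$ for $x\in F(\dn a)$. We
make five observations.

\smallskip\noindent
(1) \emph{If $x\prec y$ and $y\in F(A)$, then $x\preceq a$ for some $a\in A$.}
Otherwise $A\subseteq\{a:x\notin F(\dn a)\}$, so $x\prec^{**}y$ and monotonicity
give $y\notin F(A)$.

\smallskip\noindent
(2) \emph{Always $x\preceq y$ or $y\prec x$.}
If $x\not\preceq y$ then $y\prec^*x$. Since
$(\prec^*)^{**}=(\prec^{**})^*={\prec^*}$, we have ${\prec^*}\subseteq{\prec}$ by
\eqref{eq:gfp}.

\smallskip\noindent
(3) \emph{If $x\preceq y$ then $\dn x\subseteq\dn y$.}
Let $z\mathrel Ry$ mean that $z\prec x\preceq y$ for some $x$. By \eqref{eq:gfp}
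it suffices to show $R\subseteq R^{**}$. Suppose that $z\prec x\preceq y$ but
$y\in F(R^*z)$. As $x\in F(\dn y)$, (1) gives $c\prec y$ with $z\preceq c$. As
$y\in F(R^*z)$, (1) gives $b\in R^*z$ with $c\preceq b$. Then
$\dn c\subseteq Rb$, so $z\in F(\dn c)\subseteq F(Rb)$. This contradicts
$b\mathrel{R^*}z$.

\smallskip\noindent
(4) \emph{Every nonempty definable $B\subseteq I$ has an element $b$ with
$\dn b\cap B=\emptyset$.}
Suppose not, so that $A:=\{a:\dn a\cap B=\emptyset\}$ is disjoint from $B$. If
$y\in F(A)$ and $x\prec y$, then $\dn x\subseteq\dn a$ for some $a\in A$, by (1)
and (3). So $x\in A$, and hence $x\notin B$. This shows $F(A)\subseteq A$, giving
$B\subseteq I\subseteq A$, a contradiction.

\smallskip\noindent
(5) \emph{If $a\in I$ then $\dn a\subseteq I$.}
Let $A:=\{a:\dn a\subseteq I\}$. If $y\in F(A)$ and $x\prec y$, then
$x\in F(I)=I$ by (1). So $F(A)\subseteq A$, and $I\subseteq A$.

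\smallskip
For $a\in I$ put $I^a:=\dn a$, which is contained in $I$ by (5). If $x=a$ or
$x\prec a$, then (4) applied to $\{x,a\}$ rules out $a\prec x$, so $x\preceq a$
by (2). This gives (i). For (ii), take $b$ as in (4). Each $c\in B$ has
$c\not\prec b$, so $b\preceq c$ by (2), and $I^b\subseteq I^c$ by (3).
\end{proof}

\section{Soundness of cyclic proofs in an arbitrary model}\label{sec:sound}

The converse of Proposition~\ref{prop:easy} will follow from the next result.

\begin{theorem}[Soundness]\label{thm:sound}
The conclusion of a cyclic proof is true in $\M$ under every assignment.
\end{theorem}

Fix a cyclic proof $\pi$. Let $\Phi$ be the finite set of formulas occurring on
the left of its sequents. An \emph{assignment} will be a map into $M$ from the
finitely many free variables and eigenvariables of $\pi$, so it is a tuple of
fixed length. Choose a list $I_1,\dots,I_n$ that includes all inductive
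predicates of $\pi$, such that the formula $\phi_k$ defining $I_k$ mentions only
inductive predicates among $I_1,\dots,I_{k-1}$. Let $F_k$ be the operator of
$I_k$.

\subsection{Measuring formulas by approximants}

We arrange the approximants of all these predicates in one chain. A \emph{stage}
is a pair $\alpha=(j,a)$ with $1\leq j\leq n$ and $a\in I_j$. For such $\alpha$,
put
\[
I_k^\alpha:=
\begin{cases}
I_k&\text{if }k<j,\\
I_k^a&\text{if }k=j,\\
\emptyset&\text{if }k>j.
\end{cases}
\]
Write $\alpha\leq\beta$ if $I_k^\alpha\subseteq I_k^\beta$ for all $k$. Every
nonempty definable set of stages has an element that is $\leq$ all its elements:
first minimise $j$, then choose $a$ by Lemma~\ref{lem:approx}(ii).

For $\psi\in\Phi$ and an assignment $\rho$, let $\st\psi_\rho$ be the set of
stages $\alpha$ such that $\psi$ holds under $\rho$ when each unnegated atom
$I_k(t)$ is read as $t\in I_k^\alpha$. Negated atoms keep their usual meaning.
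For each $\psi$, the relation $\alpha\in\st\psi_\rho$ is definable in $\alpha$
and $\rho$. By monotonicity, $\st\psi_\rho$ is upward closed, and it is empty if
$\psi$ is false under $\rho$. A larger set means that the formula becomes true
earlier, so descent of approximants appears as growth of these sets.

\begin{lemma}[Greatest members]\label{lem:max}
Every nonempty definable family of upward closed sets of stages has a member
that contains all the others.
\end{lemma}

\begin{proof}
If the union of the family is empty, any member will do. Otherwise the union has
a least stage. Any member containing that stage contains the whole union.
\end{proof}

\subsection{Following countermodels}

A \emph{countermodel} is a pair $\sigma=(v,\rho)$, where $v$ is a node of $\pi$
and $\rho$ is an assignment falsifying the conclusion of $v$ in $\M$. We write
$\st\psi_\sigma$ for $\st\psi_\rho$. Naming the finitely many nodes by numerals,
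we regard the countermodels as a definable set of tuples.

\begin{definition}[Successors]
Let $\sigma=(v,\rho)$ and $\sigma'=(v',\rho')$ be countermodels, and let $p$ be
a nonempty finite path in $\pi$ from $v$ to $v'$. Write $\sigma\rhd_p\sigma'$ if,
for every trace along $p$ from a formula $\psi$ to a formula $\psi'$,
\[
\st\psi_\sigma\subseteq\st{\psi'}_{\sigma'},
\quad\text{strictly if the trace contains an unfolding.}
\]
Call $\sigma'$ a \emph{successor} of $\sigma$, written $\sigma\rhd\sigma'$, if
$\sigma\rhd_p\sigma'$ for some $p$.
\end{definition}

Paths here are ordinary finite paths, and are not coded in $\M$.

\begin{lemma}[Properties of successors]\label{lem:step}
The relation $\rhd$ is transitive and definable, and every countermodel has a
successor.
\end{lemma}

\begin{proof}
A trace along a concatenation $pq$ splits into traces along $p$ and $q$. So
$\sigma\rhd_p\sigma'\rhd_q\sigma''$ implies $\sigma\rhd_{pq}\sigma''$, which
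gives transitivity.

Whether $\sigma\rhd\sigma'$ holds depends only on the two nodes and on the truth
values of the finitely many statements
$\st\psi_\sigma\subseteq\st{\psi'}_{\sigma'}$ and
$\st{\psi'}_{\sigma'}\subseteq\st\psi_\sigma$, for $\psi,\psi'\in\Phi$. Thus
$\rhd$ is a finite Boolean combination of definable relations.

Finally, let $(v,\rho)$ be a countermodel. Initial sequents are true in $\M$, so
$v$ has a premiss. We find a successor $(v',\rho')$ along a single edge. At a
substitution $\theta$, let $\rho'(x)$ be the value of $\theta(x)$ under $\rho$,
for each $x$ free in the premiss. This falsifies the premiss, and links of
kind~(b) preserve $\st\cdot$. At every other step $\rho'$ will agree with $\rho$,
except possibly at the eigenvariable. So links of kind (a) preserve $\st\cdot$.
Links of kind (c) do too, since $\rho$ satisfies $s=t$. It remains to choose a
false premiss and to check links of kind (d).

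\begin{itemize}
\item \emph{$\lor$-$l$ and $\exists$-$l$.} The principal formula is true under
$\rho$. The set $\st{\psi_0\lor\psi_1}_\rho$ is the union of the sets
$\st{\psi_i}_\rho$ over the true disjuncts $\psi_i$. Likewise,
$\st{\exists x\,\psi(x)}_\rho$ is the union of the sets
$\st{\psi(y)}_{\rho[y\mapsto m]}$ over the witnesses $m$. By
Lemma~\ref{lem:max}, one true disjunct, or one witness, gives the entire union.
Choose it.

\item \emph{$I_k$-$l$.} Let $I_k(t)$ be principal, let $m$ be the value of $t$,
and keep $\rho$. The premiss is false since $m\in I_k=F_k(I_k)$. Consider a stage
$\alpha=(j,a)$. If $j<k$ then $\alpha\notin\st{I_k(t)}_\rho$. If $j\geq k$ then
$I_1,\dots,I_{k-1}$ have their usual meaning at $\alpha$, so
\[
\alpha\in\st{I_k(t)}_\rho\iff m\in I_k^\alpha,\qquad
\alpha\in\st{\phi_k(I_k,t)}_\rho\iff m\in F_k(I_k^\alpha).
\]
Now $I_k^\alpha$ is $I_k$ or $I_k^a$, and in both cases
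$I_k^\alpha\subseteq F_k(I_k^\alpha)$. This gives the required inclusion. The
stage $(k,m)$ shows that it is strict, by Lemma~\ref{lem:approx}(i).

\item \emph{$\land$-$l$ and $\forall$-$l$.} Keep $\rho$. The principal formula
implies each auxiliary formula, both in $\M$ and at every stage.

\item \emph{The other rules} have no links of kind (d). Choose a false premiss by
the local soundness of the rule, changing $\rho$ only at the eigenvariable of
$\forall$-$r$. For $I_k$-$r$ this uses $F_k(I_k)\subseteq I_k$.\qedhere
\end{itemize}
\end{proof}

\subsection{Completing the argument}

Call a set $Y$ of countermodels \emph{serial} if it is nonempty and each of its
elements has a successor in $Y$.

\begin{lemma}[Thinning]\label{lem:thin}
If there is a countermodel, then there is a serial set $Y$ such that
\[
\st\psi_{\sigma'}\subseteq\st\psi_\sigma
\qquad\text{for all $\psi\in\Phi$ and all $\sigma,\sigma'\in Y$ with
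$\sigma\rhd\sigma'$.}
\]
\end{lemma}

\begin{proof}
The set of all countermodels is definable, and is serial by
Lemma~\ref{lem:step}. Given a definable serial set $Y$ and a formula
$\psi\in\Phi$, consider the definable set
\[
Y':=\{\sigma\in Y:\st\psi_{\sigma'}\subseteq\st\psi_\sigma
\text{ for every successor $\sigma'\in Y$ of }\sigma\}.
\]
For $\sigma\in Y$, use Lemma~\ref{lem:max} to choose, among the successors of
$\sigma$ in $Y$, one $\sigma'$ for which $\st\psi_{\sigma'}$ is greatest. Every
successor of $\sigma'$ is a successor of $\sigma$, so $\sigma'\in Y'$. Hence $Y'$
is serial. It has the required property for $\psi$, and so do its subsets. Repeat
this once for each formula of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Suppose there is a countermodel, and take $Y$ from Lemma~\ref{lem:thin}. Choose
a sequence
\[
\sigma_0\rhd_{p_0}\sigma_1\rhd_{p_1}\sigma_2\rhd_{p_2}\cdots
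\]
in $Y$, indexed by the ordinary natural numbers. It need not be definable. The
path $p_0p_1p_2\cdots$ is a tail of an infinite branch of $\pi$, so some tail of
it has a trace with infinitely many unfoldings. For all large $i$, let
$\psi_i\in\Phi$ be the formula of this trace at the start of $p_i$.

Since $\Phi$ is finite, some $\psi$ equals $\psi_i$ for infinitely many $i$. So
there are $i<j$ with $\psi_i=\psi_j=\psi$ such that the trace has an unfolding
along $p:=p_i\cdots p_{j-1}$. As $\sigma_i\rhd_p\sigma_j$, we get
$\st\psi_{\sigma_i}\subsetneq\st\psi_{\sigma_j}$. This contradicts the choice of
$Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Proposition~\ref{prop:easy}. Conversely, if
$\CID_{<\omega}\vdash\psi$ then $\psi$ holds in every model of $\ID_{<\omega}$,
by Theorem~\ref{thm:sound}. So $\ID_{<\omega}\vdash\psi$ by the completeness
theorem.

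Apart from $N$, the only inductive predicates that we introduced are the
predicates $K$ of Lemma~\ref{lem:approx}. Each of these has the same depth as the
predicate $I$ from which it was built. Hence both directions go through unchanged
in the language of predicates of depth at most $d$, for any $d\geq1$.
\end{proof}

\section{Conclusions}

The equivalence of $\CID_{<\omega}$ and $\ID_{<\omega}$ rests on two facts.
Approximants are definable (Lemma~\ref{lem:approx}), and finitely many
minimisations remove all descent from a set of countermodels
(Lemma~\ref{lem:thin}). Because the argument stays in the language of the given
proof, it covers non-arithmetical conclusions and each finite level separately.
Finiteness of the proof graph is what makes the successor relation definable and
lets the thinning process terminate.

Unlike the translations of \cite{LW25,GO26}, our argument is classical and
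semantic, and we have not extracted from it any bound on the size of the
inductive proof. It would be interesting to do so. Another question is whether
the method extends to the interleaved fixed points of \cite{CM26}, where a single
chain of stages no longer seems adequate.

\end{document}
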